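\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}

\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The degree of a subcritical polarisation]{The degree of a
subcritical polarisation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Geiges, Sporbeck and Zehmisch
that a Donaldson hypersurface with homologically subcritical complement
has indivisible class modulo torsion, and hence degree one.
The proof exhibits two cohomology classes on the hypersurface that
pair to~$1$ and extend over the ambient manifold. It uses a single
exact sequence and at most two homology groups of the complement.
\end{abstract}

\subjclass[2020]{53D35, 57R17, 57R19, 57R95}

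\maketitle


\section{Polarisations and their degree}
Throughout, $(M,\omega)$ is a closed, connected symplectic manifold of
dimension $2n\geq 2$, and (co)homology has integer coefficients.
We suppose that $\omega$ is \emph{integral}, so that its de Rham class
comes from some $[\omega]\in H^2(M)$. A closed symplectic
submanifold $i\co\Sigma\hookrightarrow M$ of codimension~$2$ is a
\textbf{Donaldson hypersurface} of \textbf{degree} $d\geq 1$ if its
Poincar\'e dual is $d[\omega]$ for some choice of~$[\omega]$.
In that case
\begin{equation}
\label{eqn:dual}
\langle i^*\gamma,[\Sigma]\rangle=
\langle\gamma\cup d[\omega],[M]\rangle
\quad\text{for all $\gamma\in H^{2n-2}(M)$,}
\end{equation}
and one refers to $(M,\Sigma)$ as a \textbf{polarisation}.
We write $W:=M\setminus\Sigma$ for the complement.

The model is a smooth hyperplane section of a projective manifold,
where $W$ is affine and therefore Stein. On a general $(M,\omega)$,
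polarisations of every large degree exist by the work of
Donaldson~\cite{dona96}, and Giroux~\cite{giro17} proved that they can be
chosen such that $W$ carries a Stein structure.


\section{Subcritical complements}
A Stein manifold of real dimension $2n$ is \emph{subcritical} if it has
an exhausting plurisubharmonic Morse function without critical points of
index $n$ or higher. As in~\cite{gsz21}, a polarisation is said to be
\textbf{homologically subcritical} if the homology of $W$ is that of a
finite CW-complex of dimension less than~$n$. The top homology
of a CW-complex is free, so this gives
\begin{equation}
\label{eqn:sub}
H_k(W)=0\;\text{ for $k\geq n$},\qquad
H_k(W)\;\text{ is torsion-free for $k\geq n-1$.}
\end{equation}

Biran and Cieliebak~\cite[p.~751]{bici01}, working in the K\"ahler
setting, conjectured that a subcritical complement forces $d=1$.
Arguments with holomorphic curves were outlined by
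Eliashberg--Givental--Hofer~\cite[p.~661]{egh00} and
He~\cite[Proposition~4.2]{he12}; their status is discussed
in~\cite{gsz21}. Geiges, Sporbeck and Zehmisch recognised that the
question is a topological one, and they settled it in the following
form~\cite[Theorem~1]{gsz21}.

\begin{thm}[Geiges--Sporbeck--Zehmisch]
\label{thm:main}
Suppose $(M,\Sigma)$ is a homologically subcritical polarisation of a
closed, integral symplectic manifold $(M,\omega)$, with $\Sigma$
Poincar\'e dual to~$d[\omega]$. Then the image of $d[\omega]$ in
$H^2(M)/\mathrm{torsion}$ is indivisible, and so $d=1$.
\end{thm}

Their proof follows Kulkarni and Wood~\cite{kuwo80} in composing $i^*$
and $i_*$ with the duality isomorphisms of $\Sigma$ and~$M$.
They identify this composite as multiplication by $d[\omega]$,
and they show it to be onto in a range of degrees by computing both
$H_*(M,\Sigma)$ and $H^*(M,\Sigma)$.

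We prove the theorem without that homomorphism, and without any
information on $H_*(M,\Sigma)$ or the surjectivity of~$i_*$.
By~\eqref{eqn:dual}, one class $\gamma$ on $M$ with value $1$ on
$[\Sigma]$ is all that is required. To find it, we divide a power
of $[\omega]$ as far as possible \emph{on~$\Sigma$}. The resulting class
has a partner with which it pairs to~$1$, and both extend over~$M$
by~\eqref{eqn:sub}.

The exact sequence we use is the one in Andreotti and Frankel's proof of
the Lefschetz hyperplane theorem~\cite{anfr59}. Combining it with
Poincar\'e duality on $\Sigma$ is classical for projective hypersurfaces,
see~\cite{kuwo80,maxim}. These two tools are also among those
of~\cite{gsz21}, from where we take the idea of looking at a power of
$[\omega]$ near the middle dimension.


\section{Two facts from duality theory}
Both facts are textbook material, valid for any closed, oriented
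submanifold $\Sigma^{2n-2}$ of a closed, oriented manifold~$M^{2n}$.

\smallskip

(A) \emph{The cup product pairing on $\Sigma$ is unimodular}
\cite[Proposition~3.38]{hatc02}. Thus, if $a\in H^k(\Sigma)$ is
indivisible modulo torsion, there is a class $b\in H^{2n-2-k}(\Sigma)$
with $\langle a\cup b,[\Sigma]\rangle=1$. Here $\Sigma$ need not be
connected, since a direct sum of unimodular pairings is unimodular.

\smallskip

(B) \emph{Poincar\'e--Lefschetz duality} \cite[Section~VI.8]{bred93}
gives $H^{k+1}(M,\Sigma)\cong H_{2n-1-k}(W)$, so the exact cohomology
sequence of the pair $(M,\Sigma)$ reads
\[ H^k(M)\stackrel{i^*}{\longrightarrow}H^k(\Sigma)
\stackrel{\delta}{\longrightarrow}H_{2n-1-k}(W).\]


\section{Proof of Theorem~\ref{thm:main}}
Set $m=\lfloor n/2\rfloor\leq n-1$. The class $i^*[\omega]^m$ has infinite
order, because $\int_{\Sigma}\omega^{n-1}=d\int_M\omega^n\neq 0$.
Modulo torsion, it is therefore a positive multiple of an indivisible
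class, represented by $a\in H^{2m}(\Sigma)$, say. Use (A) to choose
$b\in H^{2n-2-2m}(\Sigma)$ with $\langle a\cup b,[\Sigma]\rangle=1$.

A positive multiple of $a$ lies in the image of~$i^*$, so
$\delta a\in H_{2n-1-2m}(W)$ has finite order. The class $\delta b$
lies in $H_{2m+1}(W)$. As $2n-1-2m\geq n-1$ and $2m+1\geq n$, both
$\delta a$ and $\delta b$ vanish by~\eqref{eqn:sub}. By (B) we can write
$a=i^*\alpha$ and $b=i^*\beta$, and \eqref{eqn:dual} yields
\begin{equation}
\label{eqn:one}
\langle\alpha\cup\beta\cup d[\omega],[M]\rangle
=\langle a\cup b,[\Sigma]\rangle=1.
\end{equation}
So there is a homomorphism $H^2(M)\rightarrow\Z$ sending $d[\omega]$
to~$1$. Hence $d[\omega]$ is indivisible modulo torsion, and $d=1$.\qed

\begin{rem}
For $n$ odd, the proof uses only that $H_n(W)=0$. For $n$ even, it uses
only that $H_{n+1}(W)=0$ and that $H_{n-1}(W)$ is torsion-free, while
$H_n(W)$ may be arbitrary. It thus applies in cases where the surjectivity
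used in~\cite{gsz21} fails. For instance, let $\Sigma$ be a smooth
hyperplane section of a smooth quadric $M\subset\CP^{n+1}$, with $n$ even.
Then $W\simeq S^n$ meets our two conditions, but
$H^{n-2}(M)\cong\Z$ cannot map onto $H^n(M)\cong\Z^2$.
\end{rem}

\begin{rem}
The same lines give information about an arbitrary polarisation.
Let $q$ be a positive integer dividing $d[\omega]$ modulo torsion, and
let $r,s$ be positive odd integers with $r+s=2n$.
\emph{If $H_r(W)=0$, then $H_s(W)$ contains an element of order~$q$.}
Indeed, define $m$ by $r=2m+1$ and choose $a,b$ as above. Then
$\delta b=0$, and $\delta a\in H_s(W)$ has some finite order~$N$.
With $Na$ in place of~$a$, the right-hand side of \eqref{eqn:one}
becomes~$N$, so $q$ divides~$N$.

If $W$ is Stein, then $H_r(W)=0$ for $r>n$ by~\cite{anfr59}, and we find
an element of order $d$ in $H_s(W)$ for every positive odd $s<n$.
This extends a familiar property of the complement of a smooth
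hypersurface of degree $d$ in~$\CP^n$.
\end{rem}


\end{document}
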